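# Complete integral solutions for the affine $A_{n-1}^{(1)}$ Toda fields with diagonal boundary reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the boundary quantum Knizhnik–Zamolodchikov equations of the affine $A_{n-1}^{(1)}$ Toda fields, where $|q|=1$, for every rank, particle number and positive step. The reflection matrix is a general diagonal one, with the same block type but independent parameters at the two ends. The solutions are convergent nested integrals. We evaluate their determinant as a product of double sine functions and deduce that they generate all meromorphic solutions.

## 1 Introduction

Factorized scattering on a half line rests on the reflection equation of I. Cherednik [C1] and the boundary crossing symmetry of S. Ghoshal and A. Zamolodchikov [GZ]. The form factors obey the boundary quantum Knizhnik–Zamolodchikov (qKZ) equations [C2, JKKMW]. M. Jimbo et al. [JKKKM] obtained particular solutions from free field boundary states. This method was extended to $U_q(\widehat{sl}_n)$ with $|q|<1$ in [FK, KQ].

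T. Kojima [K] treated the Toda fields, for which $|q|=1$, and gave integral formulae when the $K$-matrix is scalar. His Appendix C reaches the general diagonal $K$-matrix for $n=2$ and leaves $n>2$ open. He does not examine convergence, non-vanishing or completeness.

N. Reshetikhin, J. Stokman and B. Vlaar [RSV] later found a basis of integral solutions with diagonal $K$-operators. They work with $sl_2$ and a multiplicative step inside the unit circle, and they ask for bases for other $R$- and $K$-matrices. For such steps there are also power series solutions [St]. Without a boundary, T. Miwa, Y. Takeyama and V. Tarasov [MTT] proved a determinant formula for $sl_n$ at $|q|=1$. We know of no complete system of integral solutions with a boundary for $n>2$.

In this paper we construct such a system.

- Theorem 1 gives convergent integral solutions for all $n$ and every diagonal $K$-matrix.
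- Theorem 2 evaluates their determinant, including the constant.
- Theorem 3 shows that they are complete, also at the physical coupling and step.

Completeness is new even for the scalar $K$-matrix of [K].

Our integrand is modelled on the free field formulae of [K], but we use no Fock space. The sum over signs of integration variables is taken from [JKKKM, FK, K]. From [MTT] we take the bulk weight functions, the pairing of two mirror systems, the idea of choosing contours term by term, and the plan of finding the determinant from its asymptotics. For weight functions of types $B$ and $C$ see also [Mo]. We do not treat non-diagonal $K$-matrices, different block types at the two ends, or the annihilation pole condition.

Section 2 states the equations. Section 3 introduces the weight functions, and section 4 defines the integrals. Section 5 verifies the equations, and section 6 proves the determinant formula and completeness. Appendix A lists facts on the double sine function. Appendix B constructs the integration rule. Appendix C reduces the general diagonal $K$-matrix to one with two blocks.

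## 2 Model

In this section we fix the equations and describe their symmetry. Let $n\ge2$, $N\ge1$ and $\rho,\tau>0$. Set
$$
\omega=\rho+\tau,\quad c=\frac{\pi}{\rho\tau},\quad e(x)=e^{i\pi x/\rho},\quad [x]=2\sin\frac{\pi x}{\rho},\quad G(x)=\frac1{S_2(x|\rho,\tau)}.
$$
A prime on a function means that $\rho$ and $\tau$ are interchanged. A sign $\pm$ inside $G$ or $[\ ]$ stands for the product over both signs. In the notation of [K], the rapidities are $\beta_r=ix_r$, the step is $\tau=2\lambda$, and the coupling is $g=2\pi/n$. We keep $g$ free and put $Q=e(g/2)$.

Let $V=\bigoplus_{j=0}^{n-1}\mathbb Cv_j$. A vector $f\in V^{\otimes N}$ has components $f_J$ indexed by words $J=(j_1,\dots,j_N)$. Up to a scalar factor, the $S$-matrix of [K] composed with the flip is given by $(\check Rf)_{jj}=f_{jj}$ and
$$
(\check R(x)f)_{jk}=\frac{[x]f_{kj}+e(\operatorname{sgn}(j-k)x)[g]f_{jk}}{[g-x]}\qquad(j\ne k).
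$$
With the complementary projectors $P_+=\check R(-g)$ and $P_-=1-P_+$, we have
$$
\check R(x)=P_++\frac{[g+x]}{[g-x]}P_-. \tag{2.1}
$$
Fix $1\le L\le n$ and set
$$
\kappa_\zeta(x)=e(x)[\zeta-x],\qquad K(x;\zeta)v_j=\begin{cases}v_j&(j<L),\\[2pt] \dfrac{\kappa_\zeta(x)}{\kappa_\zeta(-x)}\,v_j&(j\ge L).\end{cases} \tag{2.2}
$$
The case $L=n$ is the scalar matrix of [K]. Every diagonal $K$-matrix reduces to (2.2) by Appendix C.

With the scalar factors omitted, the form factor equations are
$$
f(\dots,x_r,x_{r+1},\dots)=\check R_r(x_r-x_{r+1})\,f(\dots,x_{r+1},x_r,\dots), \tag{2.3}
$$
$$
f(\dots,x_N)=K_N(x_N;\zeta_+)\,f(\dots,-x_N), \tag{2.4}
$$
$$
f(x_1,\dots)=K_1(x_1-\tfrac\tau2;\tfrac\tau2-\zeta_-)\,f(\tau-x_1,\dots). \tag{2.5}
$$
Here $\check R_r$ acts on sites $r,r+1$ and $K_r$ on site $r$. Carrying $x_r$ to the right end, then to the left end, and back to its place gives the boundary qKZ equations
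$$
f(x)=A_r(x)\,f(x_1,\dots,x_r+\tau,\dots,x_N)\qquad(1\le r\le N), \tag{2.6}
$$
where
$$
\begin{aligned}
A_r={}&\check R_r(x_r-x_{r+1})\cdots\check R_{N-1}(x_r-x_N)\,K_N(x_r;\zeta_+)\\
&\times\check R_{N-1}(x_N+x_r)\cdots\check R_r(x_{r+1}+x_r)\,\check R_{r-1}(x_{r-1}+x_r)\cdots\check R_1(x_1+x_r)\\
&\times K_1(-x_r-\tfrac\tau2;\tfrac\tau2-\zeta_-)\,\check R_1(x_r+\tau-x_1)\cdots\check R_{r-1}(x_r+\tau-x_{r-1}).
\end{aligned}
$$

All these matrices commute with $U=U_{\mathsf q}(gl_L\oplus gl_{n-L})$, where $\mathsf q=-Q^2$ [J, DN]. The raising operators $E_k$, for $1\le k<n$ and $k\ne L$, act by
$$
(E_kf)_J=\sum_{r:\,j_r=k-1}\mathsf q^{\,b_1+\dots+b_{r-1}}f_{J^r},\qquad b_p=\delta_{j_p,k-1}-\delta_{j_p,k}. \tag{2.7}
$$
The word $J^r$ is $J$ with $j_r$ raised to $k$.

The weight of $J$ is $\nu=\sum\nu_j\epsilon_j$, where $\nu_j$ counts the letters $j$. We call $\nu$ *dominant* if $\nu_{k-1}\ge\nu_k$ for all $k\ne L$. Let $\mathcal Y_\nu$ be the set of words of weight $\nu$ whose initial subwords all have dominant weight. Let $\mathrm{Sing}_\nu$ be the space of vectors of weight $\nu$ killed by all the $E_k$. If $\mathsf q$ is not a root of unity, then $\dim\mathrm{Sing}_\nu=|\mathcal Y_\nu|$ by the Pieri rule, and these spaces generate $V^{\otimes N}$ over $U$.

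## 3 Weight functions

In this section we define the integrand and prove two algebraic identities. Fix a dominant $\nu$ and write
$$
\mu_\pm=\zeta_\pm+Lg/2,\qquad \mu=\mu_++\mu_-.
$$

We use $M_k=\nu_k+\dots+\nu_{n-1}$ variables on *level* $k$. The variables on level $0$ are the $x_r$, and the others are integration variables. A *pair* is one of the following, and it carries a parameter $a$:

- two variables on adjacent levels, with $a=-g/2$;
- two variables on the same level $k\ge1$, with $a=g$.

The phase function is
$$
\Phi=\prod_{\text{pairs }\{t,s\}}G(a\pm t\pm s)\prod_{t\text{ on level }L}G(\mu_+\pm t)\,G(\mu_-\pm t).
$$
It is invariant under the group $\mathcal W$ of signed permutations within each level $k\ge1$. It is also invariant under signed permutations of the $x_r$.

A word $J$ of weight $\nu$ assigns the variables of level $k$, in order, to the sites $r$ with $j_r\ge k$. Thus a site with letter $j$ carries a *chain* $(t_0,\dots,t_j)$ with $t_0=x_r$. We call the pairs $\{t_{k-1},t_k\}$ its *links*. Let $\theta_j=1$ if $j\ge L$ and $\theta_j=0$ otherwise. Set
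$$
\chi_j=\kappa_{\mu_+}(t_L)^{\theta_j}\prod_{k=1}^{j}e(t_{k-1}-t_k)\,[t_{k-1}+t_k+g/2],
$$
$$
\phi_J=\prod_{r=1}^N\chi_{j_r}\ \prod[t\pm s-a],\qquad w_J=\sum_{\sigma\in\mathcal W}\det(\sigma)\,\sigma\phi_J. \tag{3.1}
$$
The second product in $\phi_J$ runs over the pairs with $t$ at an earlier site than $s$. The functions $\phi_J$ and $w_J$ are $\rho$-periodic in all variables.

### 3.1 Exchange relation

**Lemma 1.** *The vector $(w_J)_J$ satisfies (2.3).*

*Proof.* Each pair, link or not, contributes one factor $[t+s-a]$. The product of these factors and the $\kappa$'s is symmetric within each level. The factors that involve sites other than $r,r+1$ are symmetric in the variables of these two sites. So we may take $N=2$ and keep only the exponentials and the factors $[t-s-a]$.

Let $A_{jk}(x_1,x_2)$ be the skew-symmetrization of what remains under permutations within levels. Put $x=x_1-x_2$. We use induction on $\min(j,k)$.

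We have $A_{00}=1$, and for $j\ge1$
$$
A_{j0}=e(x_1-t_j)[t_1-x_2+g/2],\qquad A_{0j}=e(x_2-t_j)[x_1-t_1+g/2].
$$
Both required relations are cases of $[g-x][y]=[x][g-y]+[g][y-x]$.

For $j,k\ge1$, let $u,v$ be the variables on level $1$ and put $z=u-v$. Then $A_{jk}$ is the skew-symmetrization in $u,v$ of
$$
e(x_1+x_2-u-v)\,H(u,v)\,[z-g]\,A_{j-1,k-1}(u,v),
$$
where, with $C(y)=2\cos(\pi y/\rho)$,
$$
H(u,v)=[u-x_2+g/2][x_1-v+g/2]=C(u+v-x_1-x_2)-C(z+x+g).
$$
By (2.1), relation (2.3) says that $P_+A$ and $P_-A/[g+x]$ are symmetric. The induction step therefore follows from two facts. First, $H(u,v)[z-g]+H(v,u)[z+g]$ is symmetric in $x_1,x_2$, because its odd part in $x$ is $\frac12[x][z+g]([z-g]+[g-z])=0$. Second, $[z-g][z+g]$ is even in $z$ and $H(u,v)-H(v,u)=[z][g+x]$. ∎

### 3.2 Reflection at one site

**Lemma 2.** *Put $\bar\jmath=j-L\theta_j$. Then*
$$
\chi_j^*:=\sum_{\varepsilon_k=\pm1}\varepsilon_1\cdots\varepsilon_j\,\chi_j(t_0,\varepsilon_1t_1,\dots,\varepsilon_jt_j)=Q^{-\bar\jmath}\,\kappa_{\zeta_+}(t_0)^{\theta_j}\prod_{k=1}^j[2t_k]. \tag{3.2}
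$$

*Proof.* The factor of a link is
$$
\ell(t,s)=e(t-s)[t+s+g/2]=-i\big(Qe(2t)-Q^{-1}e(-2s)\big).
$$
Also $\kappa_\xi(s)=-i\big(e(\xi)-e(-\xi)e(2s)\big)$. Hence
$$
\ell(t,s)-\ell(t,-s)=Q^{-1}[2s],
$$
$$
\ell(t,s)\kappa_\xi(s)-\ell(t,-s)\kappa_\xi(-s)=[2s]\,\kappa_{\xi-g/2}(t).
$$
Sum over $\varepsilon_j,\varepsilon_{j-1},\dots,\varepsilon_1$ in this order. ∎

*Note. Appendix C of [K] reaches a non-scalar $K$-matrix by altering the exponentials of the chain, and the exchange relation is then not available for $n>2$. Here the exponentials are kept. The boundary enters only through $\kappa$ on level $L$, which does not affect Lemma 1.*

## 4 Integrals

In this section we show that the integrals are well defined in the convex domain
$$
\Omega:\qquad \operatorname{Re}g>0,\qquad \operatorname{Re}(\mu+Ng)<\omega.
$$
For $L=n$ the parameters $\mu_\pm$ and the second condition are absent. The equations are unchanged by $g\to g+2\rho$ and by $\zeta_\pm\to\zeta_\pm+\rho$. So every equation of section 2 is represented in $\Omega$.

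### 4.1 Contours

We integrate in the imaginary direction. A factor $G(y)$ contributes the affine functions $y+m\rho+m'\tau$, with $m,m'\ge0$, which must be kept on their positive side. We call this family the *arrangement* of the integrand.

Appendix B defines the integral provided that no *total* vanishes. A total is the constant value of a minimal positive combination of members in which the integration variables cancel.

Since $[y]G(y)=G(y+\tau)$, the function $\Phi\phi_J$ is an exponential times a product of $G$'s. Their arguments are:

- $a+t\pm s$ and $a+\tau-t\pm s$, for a pair with $t$ at the earlier site;
- $-g/2\pm(t-s)$, $-g/2+t+s$ and $\tau-g/2-t-s$, for a link;
- $\mu_++t$, $\mu_++\tau-t$ and $\mu_-\pm t$, on level $L$.

Denote this arrangement by $\mathcal L_J$.

Consider the *test point* at which $g=0$, $\mu_\pm=2\tau$, and all variables of site $r$ equal $Y_r$, where $\tau/2>Y_1>\dots>Y_N>0$. Every member of $\mathcal L_J$ is non-negative there. Those that vanish contain $g$ with coefficient $-1/2$.

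Suppose a total vanished identically in $(x,g,\mu_\pm)$. Then it would involve only members that vanish at the test point. Its coefficient of $g$ would be negative, which is a contradiction. So no total vanishes identically. We shall use the same test with $Y_N=0$ or $Y_1=\tau/2$.

### 4.2 Convergence

Write each variable as $t=\eta-i\alpha$ with $\eta$ bounded. For $y>0$, let $S=S(y)$ be the set of variables with $|\alpha|>y$, and let $m_k$ be the number of these on level $k$. Rapidities that stay bounded are not counted in $S$.

The factor of a link is $O(e^{2c\tau\max(\alpha_{k-1},-\alpha_k,0)})$, and $\kappa_{\mu_+}(t_L)=O(e^{2c\tau\max(\alpha_L,0)})$. Call such a factor *large* if the maximum exceeds $y$. Let $D$ count the link and $\kappa$ factors of $\phi_J$ that contain a variable of $S$ but are not large. Define $D'$ in the same way for $\sigma\phi'_{J'}$.

By (A.2), away from the poles,
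$$
|\Phi\,\phi_J\,\sigma\phi'_{J'}|\le C\exp\Big(-2c\int_0^\infty\mathcal E(S(y))\,dy\Big), \tag{4.1}
$$
$$
\mathcal E(S)=\operatorname{Re}g\ \Pi(S)-\operatorname{Re}\mu\ m_L+\tau D+\rho D'.
$$
Here $\Pi(S)$ is the number of adjacent-level pairs meeting $S$, minus twice the number of same-level pairs meeting $S$. Indeed, a pair with its two sine factors from each mirror side contributes $e^{4c\operatorname{Re}a\,\max(|\alpha_t|,|\alpha_s|)}$. A variable on level $L$ contributes $e^{2c\operatorname{Re}\mu\,|\alpha|}$. The terms with $D$ and $D'$ record where the link and $\kappa$ factors fall short of these sizes.

The same signed count for all pairs is $\frac12N^2-\sum_j(\frac12\nu_j^2-j\nu_j)$. Subtracting the count for the complement of $S$ gives, when $m_0=0$,
$$
\Pi(S)=\sum_{k=1}^{n-1}m_k(\nu_{k-1}-\nu_k+1)+\frac12\sum_{j=0}^{n-1}(m_j-m_{j+1})^2,\qquad m_n=0. \tag{4.2}
$$

Next, *a chain with $t_L\in S$ and $t_0\notin S$ contributes at least $1$ to $D$.* To see this, let $l\ge1$ be least with $t_l,\dots,t_L\in S$. Suppose that $\kappa$ and the links $L,L-1,\dots,l$ were all large. Then $\alpha_L>y$, hence $\alpha_{L-1}>y$, and so on down to $\alpha_{l-1}>y$. This contradicts $t_{l-1}\notin S$.

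Thus $D,D'\ge m_L$ when $m_0=0$. Since $\nu$ is dominant, (4.2) gives
$$
\mathcal E(S)\ge\operatorname{Re}g\sum_km_k+\big(\omega-\operatorname{Re}(\mu+Ng)\big)m_L. \tag{4.3}
$$
So the integrands decay exponentially, locally uniformly in $x$ and in $\Omega$.

We can now define
$$
I_{JJ'}(x)=\int\Phi\,\phi_J\,w'_{J'}\,dt=\int\Phi\,w_J\,\phi'_{J'}\,dt,\qquad dt=\prod\frac{d\alpha}{\sqrt{\rho\tau}}. \tag{4.4}
$$
The first integral uses $\mathcal L_J$ and the second uses its mirror $\mathcal L'_{J'}$. They agree term by term. Indeed, the poles of $\Phi\,\phi_J\,\sigma\phi'_{J'}$ lie in both $\mathcal L_J$ and $\sigma\mathcal L'_{J'}$, so parts (a) and (b) of Lemma B apply. By part (c), $I_{JJ'}$ is meromorphic on $\mathbb C^N\times\Omega$.

## 5 Boundary qKZ equations

In this section we verify the equations. As they are identities between meromorphic functions, we may take all parameters generic.

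Let $X$ lie in the orbit of $x$ under signed permutations and shifts by $\tau\mathbb Z^N$. Set
$$
\Psi_{J'}(x;X)=\sum_Jv_{j_1}\otimes\dots\otimes v_{j_N}\int\Phi(t;x)\,\phi_J(t;x)\,w'_{J'}(t;X)\,dt,
$$
and $\Psi_{J'}(x)=\Psi_{J'}(x;x)$.

**Theorem 1.** *With $X$ held fixed, $\Psi_{J'}(x;X)$ satisfies (2.3)–(2.5) and is killed by $E_k$ for every $k\ne L$. Consequently $\Psi_{J'}(x)$ is a solution of (2.6) with values in $\mathrm{Sing}_\nu$.*

The last sentence follows from the first because $w'_{J'}$ is $\tau$-periodic in $X$.

### 5.1 Exchange and reflections

By periodicity we may replace $X$ by a signed permutation of $x$. Then $\Phi(t;x)=\Phi(t;X)$, and the second form in (4.4) applies. Its arrangement depends on $X$ alone. So (2.3) follows from Lemma 1.

For (2.4), write $\Phi\phi_J=\Phi^+\chi_{j_N}$. The function $\Phi^+$ is even in each variable of the last chain, including $x_N$. Its arrangement $\mathcal L_J^+$ contains $\mathcal L_J$, is invariant under these sign changes, and passes the test with $Y_N=0$.

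The function $w'_{J'}$ is odd in each integration variable. So we may replace $\chi_{j_N}$ by $2^{-j_N}\chi^*_{j_N}$. By (3.2), the integral is $\kappa_{\zeta_+}(x_N)^{\theta_{j_N}}$ times an even function of $x_N$. This is (2.4).

For (2.5), put $t_k=\tau/2+u_k$ on the first chain. By (A.1), for a variable $s$ at a later site,
$$
G(a\pm t\pm s)\,[t\pm s-a]=G(a+\tfrac\tau2\pm u\pm s).
$$
For a link and for the variable on level $L$ we have
$$
G(-\tfrac g2\pm t_{k-1}\pm t_k)\,[t_{k-1}+t_k+\tfrac g2]=-G(-\tfrac g2\pm u_{k-1}\pm u_k)\,[u_{k-1}+u_k-\tfrac g2],
$$
$$
G(\mu_+\pm t)G(\mu_-\pm t)\,\kappa_{\mu_+}(t)=-e(\tfrac\tau2)\,G(\mu_++\tfrac\tau2\pm u)\,G(\mu_--\tfrac\tau2\pm u)\,\kappa_{\tau/2-\mu_-}(u).
$$
So $\Phi\phi_J$ is a function even in each $u_k$, times $\chi_{j_1}(u)$ with $(g,\mu_+)$ replaced by $(-g,\tau/2-\mu_-)$.

The arrangement of the even factor contains $\mathcal L_J$, is invariant, and passes the test with $Y_1=\tau/2$. The function $w'_{J'}$ is odd and $\tau$-periodic, hence odd in each $u_k$ with $k\ge1$. Lemma 2 now produces the factor $\kappa_{\tau/2-\zeta_-}(u_0)^{\theta_{j_1}}$. This is (2.5).

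### 5.2 Singular vectors

Fix $k\ne L$ and a word $J$ of weight $\nu+\epsilon_{k-1}-\epsilon_k$. This word leaves one spare variable $s$ on level $k$.

Let $\phi^{(r)}$ be the product (3.1) with an extra site inserted after site $r$. The extra site carries only $s$ and has chain factor $1$. Variables are numbered from left to right. Write $\equiv$ for equality after skew-symmetrization. We claim that
$$
\phi^{(r-1)}\equiv\mathsf q^{\,b_r}\phi^{(r)}+\delta_{j_r,k-1}\,Q[g]\,\phi_{J^r}. \tag{5.1}
$$

Only the exponentials and the difference factors within site $r$ and the extra site matter. For $j_r<k-1$ there is nothing to check. Otherwise let $p$ be the variable of this chain on level $k-1$. For $j_r=k-1$ the claim is
$$
[s-p+g/2]+Q^2[p-s+g/2]=Q[g]\,e(p-s).
$$

For $j_r\ge k$, the two sites carry variables $u,v$ on level $k$, and both terms contain $[u-v-g]$. For $j_r=k$ we use
$$
e(p-v)[u-p+g/2]+Q^{-2}e(p-u)[p-v+g/2]=Q^{-1}[u-v+g].
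$$
For $j_r>k$, with $\bar p$ the variable of the chain on level $k+1$, we use
$$
[u-p+\tfrac g2][u-\bar p+\tfrac g2]-[p-v+\tfrac g2][\bar p-v+\tfrac g2]=[u-v+g][u+v-p-\bar p].
$$
After multiplication by $[u-v-g]$, both right-hand sides are symmetric in $u,v$. This proves (5.1).

Iterating (5.1) and comparing with (2.7), we see that $Q[g](E_k\Psi_{J'})_J$ is a linear combination of $\int\Phi\phi^{(0)}w'_{J'}$ and $\int\Phi\phi^{(N)}w'_{J'}$. The estimate (4.3) holds for both integrals, because $k\ne L$. Their arrangements pass the test with $s=\tau/2$ and $s=0$ respectively.

Now $\Phi\phi^{(0)}$ is invariant under $s\to\tau-s$, and $\Phi\phi^{(N)}$ is invariant under $s\to-s$. The function $w'_{J'}$ changes sign under both maps. So both integrals vanish, and Theorem 1 is proved. ∎

## 6 Determinant formula

In this section we compute $\Delta_\nu=\det(I_{JJ'})_{J,J'\in\mathcal Y_\nu}$ and deduce completeness.

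Let $d_1$ be the number of words in $\mathcal Y_\nu$ with $j_1\ge L$, and let $d_2$ be the number with $j_1<j_2$. Set
$$
\Delta^0_\nu=\prod_{r<p}\left(\frac{G(x_r\pm x_p-g)}{G(x_r\pm x_p+g)}\right)^{d_2}\prod_{r=1}^N\Big(\kappa_{\zeta_+}(x_r)\,\kappa'_{\zeta_+}(x_r)\,G(\zeta_+\pm x_r)\,G(\zeta_-\pm x_r)\Big)^{d_1}.
$$
For $0\le l<j$, put $h=h_{lj}=\nu_l-\nu_j+j-l$ and
$$
\gamma_{lj}=\begin{cases}\dfrac{G(\mu-hg)}{G(\mu-(h+1)g)}&(l<L\le j),\\[10pt]\dfrac{G((h+1)g)}{G(hg)}&(\text{otherwise}).\end{cases}
$$
Finally set
$$
\gamma(\nu,j)=(-G(-g))^j\,e^{-ic\omega g\bar\jmath/2}\prod_{l<j}\gamma_{lj}.
$$

**Theorem 2.** *On $\mathbb C^N\times\Omega$ we have*
$$
\Delta_\nu=C_\nu\,\Delta_\nu^0,\qquad C_\nu=\prod_{J\in\mathcal Y_\nu}\prod_{r=1}^N\gamma\big(\mathrm{wt}(j_1,\dots,j_r),\,j_r\big). \tag{6.1}
$$

*Note. For $n=2$, the cases $L=1$, $\nu=(0,1)$ and $L=2$, $\nu=(1,1)$ are instances of the hyperbolic Askey–Wilson integral.*

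Both sides of (6.1) are meromorphic in $(g,\mu_\pm)$ and, at generic points, continuous in $(\rho,\tau)$. So we may assume that $\rho/\tau$ is irrational and that $g,\mu_\pm$ are real and generic. We may also assume
$$
0<(N+2)\mu<\min(\rho,\tau),\qquad 0<(N+n)g<\mu,\qquad g\,|\Pi(S)|<\mu/10\ \text{ for all }S. \tag{6.2}
$$
For $L=n$, the letter $\mu$ here denotes any small positive number.

### 6.1 Dependence on the rapidities

The operators $E_k$ preserve the set of sites with $j_r\ge L$, and all choices of this set give isomorphic summands of $\mathrm{Sing}_\nu$. So the projector onto $j_r\ge L$ has rank $d_1$ on $\mathrm{Sing}_\nu$ for every $r$.

Decomposing the first two tensor factors by the Pieri rule shows that $P_-$ has rank $d_2$ there. The projectors $P_-$ at the other positions are conjugate to this one. These ranks give the determinants on $\mathrm{Sing}_\nu$ of the matrices in (2.3)–(2.5).

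By (A.1), the function
$$
\prod_{r<p}\big(G(-g\pm x_r\pm x_p)\,[g+x_r\pm x_p]\big)^{d_2}\prod_r\big(\kappa_{\zeta_+}(x_r)\,G(\zeta_+\pm x_r)\,G(\zeta_-\pm x_r)\big)^{d_1}
$$
satisfies (2.3)–(2.5) with each matrix replaced by its determinant. It differs from $\Delta^0_\nu$ by a $\tau$-periodic factor.

By Theorem 1, $\Delta_\nu$ satisfies (2.6) with $A_r$ replaced by $\det(A_r|\mathrm{Sing}_\nu)$. Hence $\Delta_\nu/\Delta_\nu^0$ is $\tau$-periodic in each $x_r$. By the mirror symmetry of (4.4), it is also $\rho$-periodic. It is therefore constant.

### 6.2 Asymptotics

Fix generic $x_1,\dots,x_{N-1}$, put $x_N=-i\beta$, and let $\beta\to+\infty$. Let $J,J'\in\mathcal Y_\nu$ have last letters $j,j'$.

Write $\phi_J^*$ for $\phi_J$ with its last chain factor replaced by $\chi_j^*$. By section 5.1,
$$
I_{JJ'}=2^{-j-j'}\sum_{\sigma\in\mathcal W}\det(\sigma)\int F_\sigma\,dt,\qquad F_\sigma=\Phi\,\phi_J^*\,\sigma\phi'^{\,*}_{J'},
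$$
where the arrangement is $\mathcal L_J^+$.

The bound (4.1) holds for $F_\sigma$ uniformly in $\beta$, with $x_N\in S(y)$ exactly for $y<\beta$. By (3.2), the last chain now contributes
$$
\#\{k:\ t_{k-1}\in S,\ t_k\notin S\}+\theta_j\big(\mathbf 1_{t_L\in S}-\mathbf 1_{x_N\in S}\big) \tag{6.3}
$$
to $D$, and likewise to $D'$. This number is non-negative, and (4.3) remains valid when $x_N\notin S$.

When $S$ is exactly the last chain, $\Pi(S)$ equals $\Pi_j=N-\nu_j+j$. Put $\mathcal E_j=g\Pi_j-\mu\theta_j$.

**Lemma 3.** *If $x_N\in S$, then $\mathcal E(S)\ge\frac12(\mathcal E_j+\mathcal E_{j'})$. Equality holds only if $S$ is the last chain of both $\phi_J$ and $\sigma\phi'_{J'}$.*

*Proof.* If $D+D'>0$, then (6.2) gives $\mathcal E(S)>\mu>\max(\mathcal E_j,\mathcal E_{j'})$.

Suppose $D=D'=0$. By section 4.2, a variable of $S$ on level $L$ must belong to both last chains. In particular $m_L\le1$.

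If $m_L=0$ and $\max(j,j')\ge L$, then $\mathcal E(S)>-\mu/10$, while $\frac12(\mathcal E_j+\mathcal E_{j'})<-2\mu/5$.

In the remaining cases $m_L=\theta_j=\theta_{j'}$, and (6.3) shows that $S$ contains both last chains. Remove the last chain of $\phi_J$ and apply (4.2) to the dominant weight $\nu-\epsilon_j$. The rest of $S$ has no variable on level $L$, so
$$
\mathcal E(S)\ge\mathcal E_j+g\,\#(S\setminus\text{last chain}).
$$
The same inequality holds for $j'$. Averaging the two proves the lemma. ∎

Multiply $F_\sigma$ by $e^{c(\mathcal E_j+\mathcal E_{j'})\beta}$. Below, $\delta$ denotes various positive constants.

If the two last chains differ, Lemma 3 and (4.3) bound the result by
$$
C\exp\big(-\delta\beta-\delta(\max|\alpha|-\beta)_+\big). \tag{6.4}
$$
By Lemma B(d), the integral of such a term tends to $0$. This covers every term with $j\ne j'$.

Now let both last chains be $(s_0,\dots,s_j)$, with $s_0=x_N$. Let $R$ be the largest of the numbers $\big||\alpha|-\beta\big|$ on this chain and $|\alpha|$ for the other integration variables. The set $S(y)$ differs from its minimizing value on a set of $y$ of length at least $R$. So the normalized $F_\sigma$ is $O(e^{-\delta R})$.

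The region $R<\beta/4$ has $2^j$ components, which are exchanged by sign changes of the $s_k$. The function $F_\sigma$ is even in each $s_k$. On the component where every $s_k$ is near $x_N$, formula (A.2) gives the following factors, with relative error $O(e^{-\delta\beta})$:

- $e^{4icas_k}$ for each pair joining $s_k$ to a variable outside the chain;
- $G(-g/2\pm(s_k-s_{k-1}))\,e^{-ic(g+\omega)(s_k+s_{k-1})}$ for each link;
- $-e^{2ic\omega s_k}$ from $[2s_k][2s_k]'$;
- $e^{2ic(\mu-\omega)s_L}$ if $j\ge L$.

Put $y_k=s_k-s_{k-1}$ and collect the exponents. We find that $F_\sigma$ is approximated by the integrand for the first $N-1$ sites, multiplied by
$$
(-1)^j\,e^{-ic\omega g\bar\jmath/2}\,\Theta_j\prod_{k=1}^jG(-g/2\pm y_k)\,e^{ic\Lambda_ky_k}. \tag{6.5}
$$
Here
$$
\Theta_j=e^{-2cg\Pi_j\beta}\Big(\kappa_{\zeta_+}(x_N)\,\kappa'_{\zeta_+}(x_N)\,e^{2c(\mu-\omega)\beta}\Big)^{\theta_j},
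$$
$$
\Lambda_{l+1}=\omega-g-2gh_{lj}+2(\mu-\omega)\,\mathbf 1_{l<L\le j}.
$$
The product $\Theta_je^{2c\mathcal E_j\beta}$ has a finite non-zero limit. By (6.2) we have $|\Lambda_k|<\omega+g$, so the normalized approximation is also $O(e^{-\delta R})$.

Sum the approximations over the $2^j$ components. This sum has its poles in $\mathcal L_J^+$, and its normalized difference from $F_\sigma$ obeys (6.4). By Lemma B(d), we may integrate the sum in place of $F_\sigma$.

The integral then factorizes. By (A.3) and (A.1), the integral over $y_{l+1}$ equals $G(-g)\gamma_{lj}$. The $2^j$ components, and the $2^j$ sign changes of the last chain within $\mathcal W$, cancel the factor $2^{-2j}$. Writing $J^-$ for $J$ without its last letter, we obtain
$$
e^{c(\mathcal E_j+\mathcal E_{j'})\beta}\,I_{JJ'}=\delta_{jj'}\,\gamma(\nu,j)\,\Theta_j\,e^{2c\mathcal E_j\beta}\,I_{J^-J'^-}+o(1).
$$

The normalized matrix thus becomes block diagonal. By induction on $N$, starting from $\Delta_0=1$, its blocks are invertible. Hence
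$$
\Delta_\nu\sim\prod_j\big(\gamma(\nu,j)\,\Theta_j\big)^{|\mathcal Y_{\nu-\epsilon_j}|}\,\Delta_{\nu-\epsilon_j},
$$
where the product runs over the $j$ that occur as last letters.

Exactly $d_1$ words of $\mathcal Y_\nu$ end in a letter $j\ge L$. The numbers $d_1$ and $d_2$ are additive over the last letter when $N\ge2$ and $N\ge3$ respectively. So (A.2) gives
$$
\Delta^0_\nu\sim e^{b\beta}\,\big(\kappa_{\zeta_+}(x_N)\kappa'_{\zeta_+}(x_N)\big)^{d_1}\prod_j\Delta^0_{\nu-\epsilon_j}
$$
for some constant $b$. Since $\Delta_\nu/\Delta^0_\nu$ is constant, the exponentials in $\beta$ must agree. What remains is
$$
C_\nu=\prod_j\gamma(\nu,j)^{|\mathcal Y_{\nu-\epsilon_j}|}\,C_{\nu-\epsilon_j}.
$$
This proves Theorem 2. ∎

### 6.3 Completeness

Call a point of $\Omega$ *non-resonant* if $g\notin\tau\mathbb Z$ and the numbers $\rho,\mu_+,\mu_-$ are linearly independent over $\mathbb Q$ modulo $\mathbb Qg+\mathbb Q\tau$. For $L=n$ omit $\mu_\pm$. The physical values $g=2\pi/n$, $\tau=2\pi$ are non-resonant when $\rho/\pi$ is irrational and $\mu_\pm$ are generic.

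Let $\mathcal P$ be the field of $\tau\mathbb Z^N$-periodic meromorphic functions. Let $W_N$ be the group of signed permutations of $x$.

**Theorem 3.**

*(i) At a non-resonant point, the $\Psi_{J'}$ with $J'\in\mathcal Y_\nu$ form a basis over $\mathcal P$ of the meromorphic solutions of (2.6) in $\mathrm{Sing}_\nu$. Their images under $U$, for all dominant $\nu$, span all solutions in $V^{\otimes N}$.*

*(ii) At such a point, the meromorphic solutions of (2.3)–(2.5) in $\mathrm{Sing}_\nu$ are exactly the functions*
$$
f(x)=\sum_{J'\in\mathcal Y_\nu}\sum_{\sigma\in W_N}p_{J'}(\sigma x)\,\Psi_{J'}(x;\sigma x),\qquad p_{J'}\in\mathcal P. \tag{6.6}
$$

*(iii) For arbitrary $\rho,\tau>0$ and $g,\zeta_\pm\in\mathbb C$, a fundamental system of (2.6) is formed by $\mathcal P$-linear combinations of Laurent coefficients, in the parameters, of the solutions in (i).*

*Proof.* (i) We first check that the integrals are finite at the given point. Use the second form in (4.4), and suppose that a total of $\mathcal L'_{J'}$ vanishes identically in $x$. Its coefficients may be taken to be positive rationals. By non-resonance, none of its members contains $\rho$ or $\mu_\pm$.

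Evaluate the linear parts at the test point. This leaves only members $-g/2\pm(t-s)+m\tau$ that belong to links. A minimal relation among these consists of two opposite members. Its total lies in $-g+\tau\mathbb Z$, so it is not zero. Hence the integrals are meromorphic in $x$.

By non-resonance, $\mathsf q$ is not a root of unity. The zeros and poles of $G$ listed in Appendix A show that $C_\nu$ is finite and non-zero. So $\Delta_\nu\not\equiv0$. The coordinates of any solution with respect to a fundamental system are periodic, which proves (i).

(ii) Each function (6.6) satisfies (2.3)–(2.5) by Theorem 1 and periodicity. Conversely, a solution $f$ also solves (2.6), so $f=\sum p_{J'}\Psi_{J'}$ by (i). Use (2.3) and (2.4) to pass from $\sigma x$ to $x$. This gives $f(x)=\sum p_{J'}(\sigma x)\Psi_{J'}(x;\sigma x)$ for every $\sigma$. Now average over $\sigma$.

(iii) Take a generic line in $\Omega$ through the given point, with parameter $\varepsilon$. Apply fixed monomials in the lowering operators to the $\Psi_{J'}$. By Theorem 2, this gives a fundamental matrix that is meromorphic in $(x,\varepsilon)$. Multiply its columns by powers of $\varepsilon$ to make them regular along $\varepsilon=0$.

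If the columns are dependent at $\varepsilon=0$, they are dependent over $\mathcal P$, because they solve (2.6) there. Replace one column occurring in the relation by the vanishing combination divided by $\varepsilon$. This lowers the order of the determinant at $\varepsilon=0$ by one. After finitely many steps the determinant is non-zero at $\varepsilon=0$. ∎

*To summarize, the integrals (4.4) solve the boundary qKZ equations for every diagonal reflection matrix, and their determinant is (6.1). At non-resonant parameters, every meromorphic solution of the form factor equations is obtained from (6.6) by the action of $U$. It remains open to determine which coefficients $p_{J'}$ are selected by the annihilation pole condition.*

## Appendix A. Double sine function

The following facts are standard [R]. We have
$$
G(x+\tau)=[x]\,G(x),\qquad G(x+\rho)=[x]'\,G(x),\qquad G(x)\,G(\omega-x)=1. \tag{A.1}
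$$
The poles of $G$ are at $-m\rho-m'\tau$ and the zeros are at $\omega+m\rho+m'\tau$, for $m,m'\ge0$. Each pair $(m,m')$ counts once.

Let $a$ and $\operatorname{Re}x$ be bounded. Then for some $\delta>0$,
$$
G(a\pm x)=e^{ic(2a-\omega)x}\big(1+O(e^{-\delta|x|})\big)\qquad(\operatorname{Im}x\to-\infty). \tag{A.2}
$$

For $\operatorname{Re}a>0$ and $|\operatorname{Re}\Lambda|<\omega-2\operatorname{Re}a$, the Fourier transform is [BDKK, (A.23)]
$$
\int_{i\mathbb R}G(a\pm y)\,e^{ic\Lambda y}\,\frac{dy}{i\sqrt{\rho\tau}}=G(2a)\,G\Big(\frac{\omega-2a\pm\Lambda}{2}\Big). \tag{A.3}
$$
By Lemma B(c), the condition $\operatorname{Re}a>0$ may be dropped when the integral is understood as in (B.1).

## Appendix B. Integration rule

An *arrangement* $\mathcal L$ is a family of affine functions $l$ on $\mathbb C^M$, with repetitions allowed, that has two properties. The linear parts lie in a finite set of non-zero real vectors. For each $C$, only finitely many members have $\operatorname{Re}l(0)<C$.

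A *circuit* is a minimal subfamily whose linear parts satisfy a relation with positive coefficients $c_l$. Its *total* is the constant $\sum c_l\,l$.

We consider meromorphic functions $F$ whose polar divisor is bounded by $\mathcal L$. We require that in each tube $|\operatorname{Re}t|\le C$, some product of members of $\mathcal L$ times $F$ is holomorphic and decays exponentially. By Cauchy's formula, $F$ itself then decays on compact subtubes of any tube where it is holomorphic.

**Lemma B.** *Suppose no total is zero. Then there are finitely many finite subfamilies $\mathcal B_b\subset\mathcal L$, constants $z_b$ and points $\eta_b\in\mathbb R^M$ such that*
$$
1=\sum_bz_bP_b,\qquad P_b=\prod_{l\in\mathcal B_b}l,\qquad \operatorname{Re}l(\eta_b)>0\quad(l\notin\mathcal B_b).
$$
*Define*
$$
\int F\,dt=\sum_bz_b\int_{\operatorname{Re}t=\eta_b}P_bF\,dt. \tag{B.1}
$$

*(a) The value does not depend on the choices. It is unchanged if $\mathcal L$ is replaced by a subfamily that still bounds the poles of $F$.*

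*(b) It is invariant under real affine changes of variables with determinant $\pm1$, applied to both $F$ and $\mathcal L$. It factorizes for products in separate variables.*

*(c) Let the constants $l(0)$ depend affinely on parameters. Let $F$ be jointly meromorphic, with polar divisor bounded by $\mathcal L$ and locally uniform decay. If no total vanishes identically, the integral is meromorphic in the parameters. It is holomorphic where no total vanishes.*

*(d) Let only the imaginary parts of the $l(0)$ vary, affinely in $\beta$, with no total identically zero. If $F$ obeys (6.4) on each fixed generic subspace $\operatorname{Re}t=\eta$, its integral tends to $0$ as $\beta\to\infty$.*

*Proof.* If the inequalities $\operatorname{Re}l(\eta)>0$ have a common solution, one term suffices. Otherwise, Farkas' lemma gives a circuit whose total $T$ has $\operatorname{Re}T\le0$. Write $1=\sum c_l\,l/T$. In the term containing $l$, delete $l$ from the family and repeat. Only finitely many members lie in circuits with $\operatorname{Re}T\le0$, so the process stops.

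For (a), take two decompositions and insert each into the other. The function $P_b\tilde P_{\tilde b}F$ is holomorphic over the segment from $\eta_b$ to $\tilde\eta_{\tilde b}$. So its integrals over the two endpoints agree by Cauchy's theorem. The same argument applies when the second decomposition belongs to a subfamily.

Part (b) follows from (a) by transporting or multiplying decompositions.

For (c), run the construction at a given parameter value and keep the totals as functions of the parameters. The $z_b$ are then rational, with products of totals as denominators. The same $\eta_b$ work nearby. They also work after a small change of $\rho$ and $\tau$, which gives the continuity used in section 6.

For (d), the construction depends only on real parts, so fixed generic $\eta_b$ serve for all large $\beta$. The factors $z_bP_b$ grow at most polynomially in $\beta$ and $t$. The integral is therefore $O(\beta^me^{-\delta\beta})$ for some $m$. ∎

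## Appendix C. General diagonal boundary

Up to a scalar, the diagonal solutions of the reflection equation have three consecutive blocks, some of which may be empty [dVG, KQ, ML]. In our conventions the entries of the blocks are
$$
1,\qquad \kappa_\zeta(x)/\kappa_\zeta(-x),\qquad e(4x).
$$

Given $f$, multiply $f_J$ by $\prod_{r:\,j_r=0}e(2x_r)$, and then replace every letter $j$ by $j-1$ modulo $n$. This preserves (2.3). Indeed, for the letters $(0,k)$ the extra ratio $e(2x_1-2x_2)$ turns the coefficient $e(-x)$ into $e(x)$, as the new order of the letters requires. The letters $(k,0)$ behave in the same way.

In both (2.4) and (2.5), the first entry of $K$ moves to the last place. It is multiplied by $e(4x)$, where $x$ is the argument of that $K$-matrix. After $m\le L$ such steps, (2.2) becomes the matrix with blocks of sizes $L-m$, $n-L$ and $m$. Every three-block matrix arises in this way. Theorems 1–3 therefore apply to all of them.
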